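\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{destformula}{Destination formula}
\newtheorem{thmx}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}\newcommand{\ak}{\mathfrak a}\newcommand{\nk}{\mathfrak n}
\newcommand{\D}{\mathscr D}\newcommand{\Rec}{\mathscr R}\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T_\star}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\LGr}{LGr}
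\DeclareMathOperator{\End}{End}\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\PGL}{PGL}
\title[A local product proof of the destination formula]{A Local Product Proof of the Destination Formula on Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cano, L\'opez-Flores, Seade and Shaw determined all limits of $g_mx_m$, with $x_m\to x$, for a divergent sequence $(g_m)$ in a real semisimple Lie group acting on a flag manifold. We give a simpler proof of their destination formula. The sources are lifted to the group through a submersion, and one conjugation identity then gives both inclusions. No root coordinates on the flag manifold are needed. We recover the Schubert structure of the fibres and the dependence on a single boundary point. We also give short proofs of the recurrence criterion and of the theorems on largest domains for compact twists of Kleinian groups.
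\end{abstract}
\maketitle

\section*{Introduction}

Where can a divergent sequence send points that are themselves converging? For transformations $g_m$ of a compact space $X$, the answer is the dynamical relation introduced by Frances~\cite{Frances}, with fibres
\[
\D_{(g_m)}(x)=\{y:\ x_m\to x\text{ and }g_mx_m\to y\text{ for some sequence }(x_m)\}.
\]
Cano, L\'opez-Flores, Seade and Shaw~\cite{CLSS} computed these \emph{destinations} on all real flag manifolds, and based their study of largest domains of discontinuity on the result. The purpose of this article is to simplify its proof.

Let $X=G/Q$ be a flag manifold of a connected real semisimple Lie group with trivial centre. A divergent sequence in $G$ has a subsequence with convergent Cartan data: a type $\Theta$, compact factors $k,k'$ and a Levi factor $b$. We call such a sequence \emph{extracted}. The type determines opposite parabolics $P=NL$ and $P^-=N^-L$, and a retraction $\rho$ of $X$ along the orbits of $N^-$. Section~\ref{sec:setting} gives the definitions. The main theorem of~\cite{CLSS} is the following.

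\begin{destformula}
For an extracted sequence with data $(\Theta,k,k',b)$ and any $x\in X$,
\[
\D_{(g_m)}(x)=k\,\overline{N\,b\,\rho(k'x)}.
\]
Moreover:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Subsequences have no further destinations. The relation is closed, it is the Hausdorff limit of the graphs of the $g_m$, and its transpose is $\D_{(g_m^{-1})}$.
\item Over each orbit of $k'^{-1}P^-k'$, the fibres are a locally trivial family of translates of one Schubert variety. This variety is the closure of a cell whose dimension is the codimension of the orbit.
\item The sequence converges in a regular projective compactification of $G$. Its limit encodes the type, the two limiting parabolics and the Levi class, and determines the relation.
\end{enumerate}
\end{destformula}

The proof in \cite[Theorem~1.5]{CLSS} starts at a Weyl point. It takes a unipotent chart there, factors the chart into an expanding and a non-expanding subgroup, and identifies the orbit of the first with an $N$-orbit. These steps rest on a cell lemma, proved in an appendix by ordered products of root spaces and a Baker--Campbell--Hausdorff induction that allows for non-reduced root systems. The answer is then transported to a general point. The same cell lemma precedes the formula in the monograph~\cite{CLSSbook}.

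Our observation is that coordinates on $X$ are unnecessary: a source needs \emph{some} convenient expression, and it need not be unique. If $p=\rho(x)$, every point near $x$ has the form $v\,l\,n\,p$ with $v\in N^-$, $l\in L$, $n\in N$, simply because $\g=\nk^-\oplus\mathfrak l\oplus\nk$ and $G$ is transitive. The divergent central part $z_m$ of the sequence acts on it by
\[
z_m\cdot v\,l\,n\,p=(z_mvz_m^{-1})\;l\;(z_mnz_m^{-1})\,p,
\]
and both inclusions can be read from this line (Proposition~\ref{prop:key}).

Splitting a small group element into contracted, neutral and expanded factors is a familiar device of homogeneous dynamics, as in the wavefront lemma of Eskin--McMullen~\cite{EM}. The sources that realise a given destination are those of \cite{CLSS}, and for regular sequences they go back to Stecker~\cite[Lemmas~3.7 and~3.8]{Stecker}. Kapovich--Leeb--Porti~\cite{KLP} had bounded the relative position of a destination, and Mion-Mouton~\cite{MM} had described the dynamics of sequences in $\PGL(3,\R)$ on full flags. For complex groups the limiting graphs are due to Brion~\cite[Theorem~3 and Proposition~10]{Brion}. None of these results is assumed here.

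We also prove the four numbered theorems from the introduction of~\cite{CLSS}. For a discrete $\Gamma<G$, let $\D_\Gamma$ be the union of the relations of its sequences of distinct elements, and let $\Rec_\Gamma=\{x:(x,x)\in\D_\Gamma\}$ be the recurrent set. A \emph{domain} is an invariant open set on which $\Gamma$ acts properly discontinuously; it is \emph{largest} if it contains all others. The remaining terms of the first theorem are defined in Section~\ref{sec:seeds}.

\begin{thmx}\label{thm:rec}
Let $\Theta$ be self-opposed and let $\Gamma<G$ be discrete and $\Theta$-convergent. If the limit set $\Lambda_\Theta$ is minimal and contains a recurrence seed, and the canonical thickening $\T$ is fat, then $\Rec_\Gamma=\T(\Lambda_\Theta)$ and $X\setminus\Rec_\Gamma$ is the largest domain.
\end{thmx}

For the other three, $\Gamma_0<\mathrm{SL}_2(\C)$ is discrete and non-elementary, does not contain $-I$, and has limit set $\Lambda\ne\PP^1$. Given a homomorphism $\vartheta:\Gamma_0\to U(r)$, put $H=\overline{\vartheta(\Gamma_0)}$, $V=\C^r$, $W=\C^2\otimes V$ and $\Gamma_\vartheta=\{[\gamma\otimes\vartheta(\gamma)]:\gamma\in\Gamma_0\}$. For $p\in\PP^1$ put $E_p=p\otimes V$, and for $1\le k\le2r-1$ put
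\[
\Omega_k=\{S\in\Gr(k,W):\ \dim(S\cap E_p)<k/2\text{ for all }p\in\Lambda\}.
\]

\begin{thmx}\label{thm:gr}
Let $\ell=\min(k,2r-k)$. Suppose that for all subspaces $K,P\subseteq V$ of dimensions $\lceil\ell/2\rceil,\lfloor\ell/2\rfloor$, some $h\in H$ satisfies $hP+h^{-1}P\subseteq K$. Then $\Omega_k$ is nonempty and is the largest domain of $\Gamma_\vartheta$ in $\Gr(k,W)$. If the condition fails, two non-recurrent $k$-planes are related and there is no largest domain.
\end{thmx}

\begin{thmx}\label{thm:spsu}
A non-elementary free Schottky group $\Gamma_0$ has two faithful, discrete, strongly irreducible twists in $\PGL(8,\C)$, with $H=\mathrm{Sp}(2)$ and $H=\mathrm{SU}(4)$, with the following properties. They have the same marked Cartan projections, only divergent sequences of type $(4,4)$, the same attracting and repelling planes $E_p$, $p\in\Lambda$, and the same relation on $\C\PP^7$. For $k\ne4$ both have largest domain $\Omega_k$. For $k=4$ this remains true for $\mathrm{SU}(4)$, while for $\mathrm{Sp}(2)$ two non-recurrent planes are related and there is no largest domain.
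\end{thmx}

\begin{thmx}\label{thm:quadric}
Let $\vartheta$ take values in $O(2)$. On the quadric $\LGr(\C^2\otimes\C^2)$, the group $\Gamma_\vartheta$ has a largest domain exactly when $H$ contains the rotation by $\pi/2$. This domain consists of the Lagrangians transverse to all $E_p$, $p\in\Lambda$. In the opposite case two non-recurrent Lagrangians are related.
\end{thmx}

Section~\ref{sec:cartan} proves the formula and (a), and Section~\ref{sec:boundary} proves (b) and (c). Section~\ref{sec:rec} deduces Theorem~\ref{thm:rec}, by a condensed form of the argument in~\cite{CLSS}. Section~\ref{sec:twists} obtains the other theorems from one criterion, which treats all Grassmannians and Lagrangian Grassmannians together. The results of~\cite{CLSS} on the flag of limit sets, on recovering the twist and on projective applications are not revisited.

\section{Cartan dynamics and the destination formula}\label{sec:cartan}

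\subsection{The setting}\label{sec:setting}
Fix a maximal compact subgroup $K$, a compatible Cartan subspace $\ak$, simple restricted roots $\Delta$ and the closed chamber $\ak^+$. Let $B$ be the corresponding minimal parabolic. We take $Q\supseteq B$ and write $o\in X$ for the base point. Elements of the Weyl group $\mathcal W$ and their lifts to $K$ are denoted by the same letters.

For $\Theta\subseteq\Delta$, let $\ak_\Theta=\bigcap_{\alpha\in\Delta\setminus\Theta}\ker\alpha$ and let $L_\Theta$ be its centraliser in $G$. Let $\nk_\Theta$ be the sum of the root spaces of the positive roots that do not vanish on $\ak_\Theta$, and define $\nk^-_\Theta$ likewise with negative roots. The corresponding groups are $N_\Theta$ and $N^-_\Theta$, and the parabolics are $P_\Theta=N_\Theta\rtimes L_\Theta$ and $P^-_\Theta=N^-_\Theta\rtimes L_\Theta$. We drop the subscript when $\Theta$ is fixed. We use the following standard facts \cite[Chapter~VII]{Knapp}, \cite[\S\S4--5]{BorelTits}.
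\begin{enumerate}[label=(F\arabic*),nosep]
\item $G=K\exp(\ak^+)K$ and $\g=\nk^-\oplus\mathfrak l\oplus\nk$. The exponential maps of $N$ and $N^-$ are diffeomorphisms.
\item (Bruhat) The orbits of $P^-$ in $X$ are the sets $P^-\sigma o$, indexed by the double cosets $\mathcal C_\Theta=\mathcal W_\Theta\backslash\mathcal W/\mathcal W_Q$. The same holds for $P$. Here $\mathcal W_\Theta$ is generated by the reflections $s_\alpha$, $\alpha\in\Delta\setminus\Theta$, and $\mathcal W_Q$ is the analogous group for $Q$.
\item The closed subgroups containing $B$ are the $P_\Theta$. They are self-normalising and pairwise non-conjugate. Also $B=N(B\cap L)$ and $K\cap P=K\cap P^-=K\cap L$.
\end{enumerate}

A divergent sequence $g_m=k_me^{\mu_m}k'_m$, with $\mu_m\in\ak^+$, is \emph{extracted} if $k_m\to k$ and $k'_m\to k'$ in $K$ and $\alpha(\mu_m)$ converges in $[0,\infty]$ for each $\alpha\in\Delta$. Its \emph{type} is $\Theta=\{\alpha\in\Delta:\alpha(\mu_m)\to\infty\}$. Write $\mu_m=\nu_m+\eta_m$, with $\nu_m\in\ak_\Theta$ and $\eta_m$ in the span of the coroots of $\Delta\setminus\Theta$. The vector $\eta_m$ depends linearly on the numbers $\alpha(\mu_m)$, $\alpha\notin\Theta$, so it converges. Thus
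\[
g_m=k_mb_mz_mk'_m,\qquad b_m=e^{\eta_m}\to b\in L,\qquad z_m=e^{\nu_m}.
\]
The element $z_m$ centralises $L$, and every root of $\nk$ tends to $+\infty$ on $\nu_m$. Consequently
\begin{equation}\label{eq:contract}
z_mv_mz_m^{-1}\to1,\qquad z_m^{-1}n_mz_m\to1
\quad\text{for bounded sequences }v_m\in N^-,\ n_m\in N.
\end{equation}

By (F2), every $x\in X$ can be written $x=up$ with $u\in N^-$ and $p=l\sigma o$, $l\in L$. The point $p$ is fixed by $\exp\ak_\Theta$, so $z_mx=(z_muz_m^{-1})p\to p$. Hence $p$ does not depend on the chosen expression, and we put $\rho(x)=p$. Clearly
\begin{equation}\label{eq:rho}
\rho(ulx)=l\rho(x)\qquad(u\in N^-,\ l\in L).
\end{equation}

\subsection{The local product argument}
Let $\G_m\subseteq X\times X$ be the graph of $g_m$ and let $d$ be a metric on $X\times X$. Then
\[
\D_{(g_m)}=\{w:d(w,\G_m)\to0\}\ \subseteq\ \D^+_{(g_m)}:=\{w:\liminf d(w,\G_m)=0\},
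\]
and the second set consists of the pairs reached along subsequences. Both sets are closed, since the functions $d(\cdot,\G_m)$ are $1$-Lipschitz.

\begin{proposition}\label{prop:key}
If $x=up$, with $u\in N^-$ and $p$ fixed by every $z_m$, then $\D_{(z_m)}(x)=\D^+_{(z_m)}(x)=\overline{Np}$.
\end{proposition}
\begin{proof}
For $v\in N^-$, $l\in L$ and $n\in N$ we have
\begin{equation}\label{eq:identity}
z_m\cdot v\,l\,n\,p=(z_mvz_m^{-1})\;l\;(z_mnz_m^{-1})\,p .
\end{equation}

Let $x_m\to x$. The map $(v,l,n)\mapsto u\,v\,l\,n\,p$ from $N^-\times L\times N$ to $X$ is a submersion at $(1,1,1)$, because $\g=\nk^-\oplus\mathfrak l\oplus\nk$ and $G$ is transitive. So for large $m$ we can write $x_m=uv_ml_mn_mp$ with $v_m,l_m,n_m\to1$. By \eqref{eq:identity} and \eqref{eq:contract}, $z_mx_m=\varepsilon_my_m$, where
\[
\varepsilon_m=(z_muv_mz_m^{-1})\,l_m\to1,\qquad y_m=(z_mn_mz_m^{-1})\,p\in Np.
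\]
Every cluster point of $z_mx_m$ therefore lies in $\overline{Np}$. The same argument applies along any subsequence, so $\D^+_{(z_m)}(x)\subseteq\overline{Np}$.

Conversely, for $n\in N$ put $x_m=u\,(z_m^{-1}nz_m)\,p$. Then $x_m\to x$ and $z_mx_m=(z_muz_m^{-1})\,np\to np$. Since $\D_{(z_m)}(x)$ is closed, it contains $\overline{Np}$.
\end{proof}

\begin{proof}[Proof of the destination formula and of \textup{(a)}]
Since $k'_m\to k'$ and $k_mb_m\to kb$, a pair $(x,y)$ belongs to $\D_{(g_m)}$ exactly when $(k'x,(kb)^{-1}y)$ belongs to $\D_{(z_m)}$, and similarly for $\D^+$. As $b$ normalises $N$, Proposition~\ref{prop:key} gives
\[
\D_{(g_m)}(x)=\D^+_{(g_m)}(x)=kb\,\overline{N\rho(k'x)}=k\,\overline{Nb\rho(k'x)}.
\]
Call this compact relation $R$. The $1$-Lipschitz functions $d(\cdot,\G_m)$ tend to zero pointwise on $R$, hence uniformly. Also $\sup_{w\in\G_m}d(w,R)\to0$, since otherwise compactness would give a point of $\D^+_{(g_m)}\setminus R$. So $\G_m\to R$ in the Hausdorff metric. Finally, the graph of $g_m^{-1}$ is the transpose of $\G_m$.
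\end{proof}

\begin{remark}
Proposition~\ref{prop:key} holds, with the same proof, on any homogeneous space of $G$. That $X$ is a flag manifold was used only to write every point as $up$ and to have compactness.
\end{remark}

\section{Schubert fibres and the boundary point}\label{sec:boundary}

\subsection{The fibres}
Represent each class in $\mathcal C_\Theta$ by its shortest element $\sigma$. Then $\sigma^{-1}\alpha>0$ for $\alpha\in\Delta\setminus\Theta$, since otherwise $s_\alpha\sigma$ would be shorter. Thus $\sigma^{-1}(B\cap L)\sigma\subseteq B\subseteq Q$, that is,
\begin{equation}\label{eq:fix}
B\cap L\ \text{ fixes }\ \sigma o .
\end{equation}

\begin{proof}[Proof of \textup{(b)}]
By \eqref{eq:fix} and (F3), $N\sigma o=B\sigma o$. Its closure is the Schubert variety $X_\sigma$. If $k'x\in P^-\sigma o$ and $\rho(k'x)=l\sigma o$, the formula reads $\D_{(g_m)}(x)=kbl\,X_\sigma$.

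By \eqref{eq:rho}, $\rho:P^-\sigma o\to L\sigma o$ is an equivariant map of homogeneous spaces, hence smooth. If $s$ is a local section of $L\to L\sigma o$, then
\[
(x,y)\longmapsto\bigl(x,\ kb\,s(\rho(k'x))\,y\bigr),\qquad y\in X_\sigma,
\]
trivialises the family of fibres over the corresponding open part of $k'^{-1}P^-\sigma o$.

The stabiliser of $\sigma o$ has as Lie algebra the sum of the centraliser of $\ak$ and of certain root spaces. The remaining root spaces form a copy of $T_{\sigma o}X$. Let $\mathfrak s$ be the sum of those lying in $\nk$. Then $\mathfrak s$ is the tangent space of $N\sigma o$, and the others span the tangent space of $P^-\sigma o$. The two dimensions are therefore complementary.

It remains to see that $N\sigma o$ is a cell. The map $Y\mapsto e^Y\sigma o$ takes a neighbourhood $U$ of $0$ in $\mathfrak s$ diffeomorphically onto a neighbourhood $U'$ of $\sigma o$ in the homogeneous space $N\sigma o$. By equivariance it takes $\Ad(z_m)U$ diffeomorphically onto $z_mU'$. By \eqref{eq:contract}, each point of $\mathfrak s$ or of $N\sigma o$ lies in these sets for all large $m$. So the map is a diffeomorphism $\mathfrak s\to N\sigma o$.
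\end{proof}

\subsection{The compactification}
Let $V$ be a finite-dimensional irreducible complex representation of the universal cover of $G$. Assume that $G\to\PGL(V)$ is injective and that the highest restricted weight $\lambda$ is \emph{regular}: $\langle\lambda,\alpha^\vee\rangle>0$ for all $\alpha\in\Delta$. The compactification in (c) is the closure of $G$ in $\PP(\End V)$.

One may take, as in~\cite{CLSS}, the representation whose highest weight is half the sum of the positive roots of $\g_\C$. It is nontrivial on each simple ideal, so its projective kernel is discrete, hence central, hence trivial. Here $\lambda=\frac12\sum_{\beta>0}(\dim\g_\beta)\beta$, which is regular because $s_\alpha$ permutes the positive restricted roots not proportional to $\alpha$.

Each restricted weight has the form $\lambda-\sum_{\alpha\in\Delta}n_\alpha\alpha$ with $n_\alpha\ge0$. Let $V^\Theta$ be the sum of the weight spaces with $n_\alpha=0$ for all $\alpha\in\Theta$, and let $\Pi$ be the projection onto $V^\Theta$ along the other weight spaces. For large $m$, $V^\Theta$ is the top eigenspace of $\nu_m$. So $L$ commutes with $\Pi$, $N$ preserves its image and $N^-$ preserves its kernel. Moreover $e^{-\lambda(\nu_m)}z_m\to\Pi$, whence
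\begin{equation}\label{eq:limit}
[g_m]\longrightarrow[kb\,\Pi\,k'].
\end{equation}
Let $Z$ be the kernel of $L\to\PGL(V^\Theta)$. The \emph{Levi class}, in the frames $k,k'$, is $bZ\in L/Z$.

\begin{lemma}\label{lem:stab}
The stabilisers in $G$ of the image and kernel of $\Pi$ are $P$ and $P^-$. The group $Z$ fixes $\rho(X)$ pointwise.
\end{lemma}
\begin{proof}
The stabilisers contain $P$ and $P^-$ respectively. By (F3) and its analogue for negative roots, a larger stabiliser would contain $s_\alpha$ for some $\alpha\in\Theta$. But $s_\alpha$ exchanges the weight spaces of $\lambda$ and of $\lambda-\langle\lambda,\alpha^\vee\rangle\alpha$. The first lies in the image and, by regularity, the second lies in the kernel. So $s_\alpha$ preserves neither.

The group $Z$ preserves $V^\Delta\subseteq V^\Theta$. By the first assertion for $\Delta$, it lies in $B\cap L$, so it fixes each $\sigma o$ by \eqref{eq:fix}. Being normal in $L$, it fixes each orbit $L\sigma o$ pointwise.
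\end{proof}

\begin{proof}[Proof of \textup{(c)}]
As $\Theta\neq\varnothing$, the lemma shows that $\Pi$ is singular. By \eqref{eq:limit}, divergent sequences accumulate only at singular operators. Thus $G\to\PGL(V)$ is a closed embedding, and the closure of its image is indeed a compactification of $G$.

The image and kernel of the limit \eqref{eq:limit} have stabilisers $kPk^{-1}$ and $k'^{-1}P^-k'$. These are the limiting parabolics, and they determine $\Theta$ by (F3). Consider a second extracted sequence with the same limiting parabolics and with data $(\Theta,k_1,k_1',b_1)$. By (F3), $k_1=kc$ and $k'_1=c'k'$ with $c,c'\in K\cap L$. Put $b_2=cb_1c'\in L$. By \eqref{eq:limit} and \eqref{eq:rho}, the second sequence has limit $[kb_2\Pi k']$ and destinations $k\overline{Nb_2\rho(k'x)}$. The two limits agree if and only if $b_2Z=bZ$. In that case $b_2\rho(k'x)=b\rho(k'x)$ by Lemma~\ref{lem:stab}, and the two relations agree.

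Finally, for an arbitrary sequence converging to this boundary point, all extracted subsequences have this same relation. Its graphs therefore converge to it as well.
\end{proof}

\section{Recurrence for discrete groups}\label{sec:rec}

\subsection{Largest domains}
For a discrete $\Gamma<G$ we have
\[
\D_\Gamma=\bigcap_{F\subset\Gamma\text{ finite}}\ \overline{\bigcup_{\gamma\in\Gamma\setminus F}\operatorname{graph}(\gamma)} .
\]
This relation is closed, symmetric and $\Gamma\times\Gamma$-invariant, so $\Rec_\Gamma$ is closed and invariant. Every related pair is realised by an extracted sequence. An invariant open set $U$ is a domain if and only if $U\times U$ misses $\D_\Gamma$ \cite[Proposition~1]{Frances}. Indeed, a compact $C\subseteq U$ meeting infinitely many of its translates gives a related pair in $C\times C$, and compact neighbourhoods of two related points give such a $C$.

\begin{lemma}\label{lem:largest}
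\textup{(i)} If $\Sigma\subseteq\Rec_\Gamma$ contains at least one point of every related pair, then $\Sigma=\Rec_\Gamma$ and $X\setminus\Sigma$ is the largest domain.

\textup{(ii)} If two non-recurrent points are related, there is no largest domain.
\end{lemma}
\begin{proof}
(i) The pairs $(x,x)$ give $\Rec_\Gamma\subseteq\Sigma$. The complement is then open, invariant and free of related pairs, and no domain contains a recurrent point.

(ii) A non-recurrent point has an open neighbourhood $O$ with $O\times O$ disjoint from $\D_\Gamma$, and $\Gamma O$ is then a domain. A largest domain would thus contain both points.
\end{proof}

\subsection{Recurrence seeds}\label{sec:seeds}
Let $w_0$ be the longest element of $\mathcal W$, and let $\Theta$ be \emph{self-opposed}: $-w_0\Theta=\Theta$. Then $w_0Pw_0^{-1}=P^-$, and left multiplication by $w_0$ is an involution of $\mathcal C_\Theta$. Write $\pos(gP,x)=\tau$ if $x\in gP\tau o$, and $\tau\le\sigma$ if $P\tau o\subseteq\overline{P\sigma o}$. The \emph{canonical thickening} is $\T=\{\tau\in\mathcal C_\Theta:\tau\le w_0\tau\}$. It is \emph{fat} if $\T\cup w_0\T=\mathcal C_\Theta$. For $\xi\in G/P$ put $\T(\xi)=\{x:\pos(\xi,x)\in\T\}$.

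The group $\Gamma$ is \emph{$\Theta$-convergent} if each of its extracted sequences has type $\Theta'\supseteq\Theta$. Such a sequence has an attracting flag $\xi^+=kP$ and a repelling flag $\xi^-=k'^{-1}w_0P$. Since
\[
g_m^{-1}=(k_m'^{-1}w_0)\,e^{-w_0\mu_m}\,(w_0^{-1}k_m^{-1}),
\]
inversion exchanges the two flags. The set of all attracting flags is $\Lambda_\Theta$, and $\T(\Lambda_\Theta)$ is the union of the $\T(\xi)$ over $\xi\in\Lambda_\Theta$.

\begin{definition}
A flag $\xi=k_0P\in\Lambda_\Theta$, with $k_0\in K$, is a \emph{recurrence seed} if for every $\tau\in\T$ and every $x\in k_0L\tau o$, some extracted sequence $(g_m)$ in $\Gamma$ has $\xi^+=\xi^-=\xi$ and $x\in\D_{(g_m)}(x)$.
\end{definition}

The definition in \cite{CLSS} states the last condition both in this form and with $\D_{(g_m)}(x)$ written out by the destination formula.

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
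Consider an extracted sequence in $\Gamma$, of type $\Theta'\supseteq\Theta$. We have $P_{\Theta'}\subseteq P$ and $N_{\Theta'}\supseteq N$, and likewise for the opposite groups.

Let $y\in\D_{(g_m)}(x)$, and put $\sigma=\pos(\xi^-,x)$ and $\tau=\pos(\xi^+,y)$. Choose $w\in\mathcal W$ with $k'x\in P^-_{\Theta'}wo$, so that $\sigma$ is the class of $w_0w$. The formula gives $y\in k\overline{P_{\Theta'}wo}$. Hence $\tau\le w_0\sigma$, which is the inequality of \cite{KLP}. The inverse sequence gives $\sigma\le w_0\tau$. If $\sigma\notin\T$, fatness gives $w_0\sigma\le\sigma$, and then
\[
\tau\le w_0\sigma\le\sigma\le w_0\tau ,
\]
so $\tau\in\T$. Every related pair therefore has a point in $\T(\Lambda_\Theta)$.

By the formula and \eqref{eq:rho}, $\D_{(g_m)}$ is invariant under $k'^{-1}N^-k'\times kNk^{-1}$. These two groups are the unipotent radicals of the stabilisers of $\xi^-$ and $\xi^+$. If both flags equal the seed $\xi=k_0P$, both groups equal $k_0Nk_0^{-1}$. Thus the recurrence of the points of $k_0L\tau o$ extends to $k_0NL\tau o=k_0P\tau o$, and $\T(\xi)\subseteq\Rec_\Gamma$.

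The set of $g\in G$ with $g\,\T(P)\subseteq\Rec_\Gamma$ is closed, left $\Gamma$-invariant and right $P$-invariant. Its image in $G/P$ is closed and invariant and contains $\xi$, so it contains $\Lambda_\Theta$ by minimality. Hence $\T(\Lambda_\Theta)\subseteq\Rec_\Gamma$, and Lemma~\ref{lem:largest}(i) applies.
\end{proof}

\section{Largest domains for compact twists}\label{sec:twists}

We return to the twists $\Gamma_\vartheta$ of the introduction. From here on $V=\C^r$, the letters $K,P$ denote subspaces of $V$, and $k$ is a dimension. Two cases are treated together. In the first, $X=\Gr(k,W)$ and $G=\PGL(W)$. In the \emph{Lagrangian case}, $\vartheta$ takes values in $O(r)$, $W$ carries the symplectic form $\det\otimes\beta$ with $\beta(v,w)=v^tw$, and $X=\LGr(W)$, $k=r$, $G=\mathrm{PSp}(W)$.

\subsection{Limit triples}
Let $\gamma_m\in\Gamma_0$ be distinct. Write $\gamma_m=c_m\diag(s_m,s_m^{-1})c'_m$ with $c_m,c'_m\in\mathrm{SU}(2)$ and $s_m\to\infty$. Then
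\begin{equation}\label{eq:twist}
\gamma_m\otimes\vartheta(\gamma_m)=(c_m\otimes\vartheta(\gamma_m))\,z_m\,(c'_m\otimes I),\qquad z_m=\diag(s_m,s_m^{-1})\otimes I,
\end{equation}
is a Cartan decomposition of type $(r,r)$ with $b=1$. In particular $\Gamma_\vartheta$ is discrete, and the Cartan projections do not depend on $\vartheta$. The twist is faithful, because $\gamma\otimes h$ is scalar only if $\gamma=\pm I$.

After extraction, $c_m\to c$, $c'_m\to c'$ and $\vartheta(\gamma_m)\to h$. The matrices $\gamma_m$ converge projectively to a rank-one map with image $p=c[e_1]$ and kernel $q=c'^{-1}[e_2]$. The attracting and repelling planes of \eqref{eq:twist} are $E_p$ and $E_q$. We call $(p,q,h)$ a \emph{limit triple}.

The next statement is \cite[Lemma~5.4]{CLSS}. We keep the return powers used there, but replace the explicit construction of a sequence by the standard argument that proximal and isometric actions are disjoint (compare~\cite{Glasner}). Recall that the fixed-point pairs $(a^+,a^-)$ of loxodromic elements of $\Gamma_0$ are dense in $\Lambda\times\Lambda$ \cite[\S5.3]{Beardon}.

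\begin{lemma}\label{lem:triples}
The set $\mathcal S$ of limit triples is $\Lambda\times\Lambda\times H$.
\end{lemma}
\begin{proof}
By the definition of $\Lambda$, the set $\mathcal S$ lies in this product and every $q\in\Lambda$ occurs. It is closed, being the set of cluster points of the family $([\gamma],\vartheta(\gamma))$. Left multiplication shows that it is invariant under $(p,q,h)\mapsto(\gamma p,q,\vartheta(\gamma)h)$.

Let $(p,q,h)\in\mathcal S$, and let $a\in\Gamma_0$ be loxodromic with $a^-\ne p$. As $H$ is compact, $\vartheta(a)^{n}\to I$ along some sequence $n\to\infty$. Applying these powers of $a$ gives $(a^+,q,h)\in\mathcal S$. Such points $a^+$ are dense in $\Lambda$, so $\Lambda\times\{q\}\times\{h\}\subseteq\mathcal S$. By invariance we may replace $h$ by any element of $\vartheta(\Gamma_0)h$, and this set is dense in $H$.
\end{proof}

\subsection{The incidence relation}
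For $S\in X$ and $q\in\PP^1$, let $K_q(S)=\{v\in V:q\otimes v\subseteq S\}$. Let $P_q(S)\subseteq V$ be the image of $S$ in $W/E_q=(\C^2/q)\otimes V\cong V$. The two dimensions add up to $k$. If $S$ is Lagrangian, the two spaces are $\beta$-orthogonal, so $P_q(S)=K_q(S)^{\perp\beta}$.

\begin{proposition}\label{prop:incidence}
A pair $(S,T)$ lies in $\D_{\Gamma_\vartheta}$ if and only if, for some $(p,q,h)\in\Lambda\times\Lambda\times H$,
\begin{equation}\label{eq:incidence}
hP_q(S)\subseteq K_p(T)\qquad\text{and}\qquad h^{-1}P_p(T)\subseteq K_q(S).
\end{equation}
In that case
\begin{equation}\label{eq:dim}
\dim K_q(S)+\dim K_p(T)\ge k .
\end{equation}
\end{proposition}
\begin{proof}
Consider first the sequence $(z_m)$, for which $p=[e_1]$, $q=[e_2]$ and $h=I$. Write $W=V\oplus V$, $K=K_q(S)$ and $P=P_q(S)$. Then $\rho(S)=\lim z_mS=P\oplus K$. The group $N$ consists of the maps $(v,w)\mapsto(v+Fw,w)$, where $F\in\End V$ is arbitrary, or symmetric in the Lagrangian case.

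The planes $T\in X$ with $P\oplus0\subseteq T\subseteq V\oplus K$ form a Grassmannian, or the Lagrangian Grassmannian, of $(V/P)\oplus K$. The orbit $N(P\oplus K)$ is its dense cell, consisting of the graphs of all linear, or all symmetric, maps $K\to V/P$. By Proposition~\ref{prop:key}, the destinations of $S$ are exactly these planes $T$. This is \eqref{eq:incidence} for $(z_m)$.

We have $K_{\gamma q}((\gamma\otimes h)S)=hK_q(S)$, and the same for $P_q$. So the outer factors in \eqref{eq:twist} turn this into \eqref{eq:incidence} for any limit triple, and Lemma~\ref{lem:triples} supplies all triples. The first inclusion gives \eqref{eq:dim}.
\end{proof}

\subsection{One criterion for all degrees}
Put $j=\lceil k/2\rceil$ and $i=\lfloor k/2\rfloor$. Let $\mathcal Y$ be the space of pairs $(K,P)$ of subspaces of $V$ of dimensions $j$ and $i$; in the Lagrangian case we also require $P=K^{\perp\beta}$. Call a pair \emph{good} if $hP+h^{-1}P\subseteq K$ for some $h\in H$. Let
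\[
\Sigma=\{S\in X:\ \dim K_q(S)\ge j\text{ for some }q\in\Lambda\}.
\]
The test planes in the next proof are those of~\cite{CLSS}. Locating their returns by \eqref{eq:dim} avoids separate arguments for $k>r$ and for Lagrangians.

\begin{theorem}\label{thm:criterion}
If every pair in $\mathcal Y$ is good, then $\Sigma$ is the recurrent set and $X\setminus\Sigma$ is a nonempty largest domain. Otherwise two non-recurrent points are related, and there is no largest domain.
\end{theorem}
\begin{proof}
The pairs with $\dim(K\cap P)=\delta:=\max(0,k-r)$ are dense in $\mathcal Y$; call them \emph{generic}. In the Lagrangian case this is the Zariski-open condition that $\beta|_K$ be nondegenerate. For $(K,P)\in\mathcal Y$ and distinct $q,s\in\PP^1$, the planes
\[
S=q\otimes K\oplus s\otimes P,\qquad T=q\otimes P\oplus s\otimes K
\]
belong to $X$, and
\begin{equation}\label{eq:test}
\begin{gathered}
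K_q(S)=P_q(T)=K,\qquad P_q(S)=K_q(T)=P,\\
K_t(S)=K_t(T)=K\cap P\quad\text{for }t\ne q,s.
\end{gathered}
\end{equation}
Since $\delta<k/2$, a generic pair and two points $q,s\notin\Lambda$ give a point of $X\setminus\Sigma$.

Suppose every pair is good. Let $S'\in\Sigma$, with $\dim K_q(S')\ge j$ and $q\in\Lambda$. Choose $(K,P)\in\mathcal Y$ with $K\subseteq K_q(S')$ and $P\supseteq P_q(S')$; in the Lagrangian case the second inclusion follows from the first. If $h$ makes this pair good, then $(q,q,h)$ relates $S'$ to itself by \eqref{eq:incidence}. So $\Sigma$ is recurrent. By \eqref{eq:dim} it contains a point of every related pair, and Lemma~\ref{lem:largest}(i) applies.

Now suppose some pair is not good. The good pairs form a closed set because $H$ is compact, so some generic pair $(K,P)$ is not good. Then $P\ne0$ and $K\ne V$, which gives $\delta=\max(0,i+j-r)<i$. Form $S$ and $T$ with $q\in\Lambda$ and $s\notin\Lambda$. By \eqref{eq:test}, the triple $(q,q,I)$ relates $S$ to $T$.

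Assume that a triple $(p',q',h)$ relates $S$ to itself, or $T$ to itself. In \eqref{eq:dim} each term is at most $j$, so each is at least $i>\delta$. By \eqref{eq:test} this forces $p'=q'=q$. For $S$, the relation \eqref{eq:incidence} then says $hP+h^{-1}P\subseteq K$. For $T$ it says $hK+h^{-1}K\subseteq P$; as $\dim P\le\dim K$, this means that $h$ exchanges $K$ and $P$. In both cases the pair would be good. Hence $S$ and $T$ are non-recurrent, and Lemma~\ref{lem:largest}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gr}]
Here $X\setminus\Sigma=\Omega_k$. For $k\le r$ the statement is Theorem~\ref{thm:criterion}. For $k>r$, take Hermitian complements. As $H$ is unitary, $hP+h^{-1}P\subseteq K$ is equivalent to $hK^\perp+h^{-1}K^\perp\subseteq P^\perp$. The dimensions of $P^\perp$ and $K^\perp$ are $r-i=\lceil\ell/2\rceil$ and $r-j=\lfloor\ell/2\rfloor$.
\end{proof}

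\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
In the Lagrangian case, taking $\beta$-complements shows that $hP\subseteq K$ is equivalent to $h^{-1}P\subseteq K$. So for every $r$, a largest domain exists exactly when each $j$-plane $K$ has some $h\in H$ with $hK^{\perp\beta}\subseteq K$.

For $r=2$ we have $K^{\perp\beta}=JK$, where $J$ is the rotation by $\pi/2$. The condition is that each line be fixed by some $hJ$, $h\in H$. If $J\in H$, take $h=J^{-1}$. If $J\notin H$, then $H$ does not contain $\mathrm{SO}(2)$ and so is finite. No $hJ$ is scalar, since $\pm J=J^{\pm1}\notin H$. Only finitely many lines are then fixed, and the condition fails. Theorem~\ref{thm:criterion} concludes.
\end{proof}

\subsection{The two twists in dimension eight}

\begin{proof}[Proof of Theorem~\ref{thm:spsu}]
A connected semisimple Lie group has a dense subgroup with two generators~\cite{Kuranishi}. Since $\Gamma_0$ is free of rank at least two, it has twists with $H=\mathrm{Sp}(2)$ and $H=\mathrm{SU}(4)$. Faithfulness, discreteness and the assertions on Cartan projections and limit planes follow from \eqref{eq:twist} and Lemma~\ref{lem:triples}.

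\emph{Largest domains.} Over $\C$ or $\mathbb H$, two tuples of vectors with the same Gram matrix differ by a unitary map. Two subspaces of $\C^4$ of equal dimension have orthonormal bases $\mathbf x,\mathbf y$ whose matrix of mutual products is real and diagonal, by the singular value decomposition. Then $(\mathbf x,\mathbf y)$ and $(\mathbf y,\mathbf x)$ have the same Gram matrix. After rescaling by a unit scalar, an element of $\mathrm{SU}(4)$ exchanges the two subspaces.

The quaternionic product defining $\mathrm{Sp}(2)$ has two complex components: the Hermitian product and a symplectic form $\omega$. Two lines have unit generators $x,y$ with $\langle x,y\rangle$ real. The pairs $(x,y)$ and $(\mathrm iy,\mathrm ix)$ have the same Hermitian products, and $\omega(\mathrm iy,\mathrm ix)=\omega(x,y)$. So $\mathrm{Sp}(2)$ exchanges any two lines. It cannot exchange an $\omega$-isotropic $2$-plane with a non-isotropic one.

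For $k\ne4$, the dimensions in Theorem~\ref{thm:gr} are $(1,0)$, $(1,1)$ or $(2,1)$. The first condition is empty. The other two hold for both groups, by exchanging $P$ with a line of $K$. For $k=4$ the condition is that $H$ exchange any two $2$-planes. This holds for $\mathrm{SU}(4)$ and fails for $\mathrm{Sp}(2)$.

\emph{The relation on $\C\PP^7$.} Let $k=1$, so that $\Sigma=\bigcup_{q\in\Lambda}\PP(E_q)$. Given a line $S\subseteq E_q$, $q\in\Lambda$, and any line $T$, choose $p\in\Lambda$ with $T\not\subseteq E_p$. Then $P_q(S)=0$, and some $h\in H$ maps the line $K_q(S)$ to the line $P_p(T)$. Thus \eqref{eq:incidence} holds. By symmetry and \eqref{eq:dim}, the relation is $(\Sigma\times X)\cup(X\times\Sigma)$ for both groups.

\emph{Strong irreducibility.} A finite-index subgroup of $\Gamma_0$ has the same limit set and, since $H$ is connected, the same closure $H$. By Lemma~\ref{lem:triples}, a subspace of $W$ invariant under its twist is invariant under every $M\otimes h$, where $h\in H$ and $M$ has rank one with image and kernel in $\Lambda$. These $M$ include the four matrix units in a basis formed from two points of $\Lambda$. The group $H$ is irreducible on $V$, so it spans $\End V$ by Burnside's theorem. The subspace is therefore invariant under $\End W$, and is $0$ or $W$.
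\end{proof}

\end{document}
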